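\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\Br}{{B_R}}
\newcommand{\diver}{\nabla \cdot}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Infinite-time concentration in Aggregation--Diffusion equations\\
through a truncated free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carrillo, G\'omez-Castro and V\'azquez proved that fast diffusion in a ball, under a radial
confining potential, can drive part of the mass into a Dirac delta as $t\to\infty$.
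We give a short, self-contained proof of their theorem. A truncation of the free energy
satisfies $E'\le -cE^2$ along radial solutions, and the result follows by comparison with
solutions that start from constants. Neither the equation for the mass, nor viscosity
solutions, nor regularity theory is used. The proof also covers non-radial initial data.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 35K55, 35B40, 35Q84.

\noindent{\bf Keywords:} fast diffusion, confining potential, concentration of mass,
entropy method, $L^1$ contraction.

\section{Introduction}

Fast diffusion is weak where the density is large, so a confining drift may overcome it and
accumulate mass at one point. We study this effect in a ball $\Br\subset\mathbb R^n$, for
$0<m<1$ and the problem
\begin{equation}
\label{eq:P}\tag{P$_R$}
\begin{dcases}
\frac{\partial\rho}{\partial t}=\Delta\rho^m+\diver(\rho\nabla V)
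   &\text{in }(0,\infty)\times\Br,\\
(\nabla\rho^m+\rho\nabla V)\cdot x=0 &\text{on }(0,\infty)\times\partial\Br,\\
\rho(0,\cdot)=\rho_0\in L^1_+(\Br).
\end{dcases}
\end{equation}

That solutions of \eqref{eq:P} can form a Dirac delta in infinite time is the main theorem of
Carrillo, G\'omez-Castro and V\'azquez \cite{CGV}. They show that the mass function of a radial
solution is a viscosity solution of an equation of $p$-Laplacian type, for which they obtain
H\"older estimates and a comparison principle. They then build special data whose mass function
increases in time, and identify its limit by elliptic regularity. Carrillo,
Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG} later treated general bounded radial data
and added a non-local interaction. They obtain stationary limits from the dissipation of the
free energy and compactness, and again identify them through viscosity solutions. Convergence to
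singular equilibria is also known for bounded non-linearities in one dimension \cite{FLST}, and
for linear diffusion with a superlinear drift \cite{CHR,Hopf}.

Our purpose is to deduce the theorem of \cite{CGV} from one differential inequality.

\paragraph{Main assumptions.}
As in \cite{CGV}, we assume throughout that
\begin{equation}
\label{eq:H}\tag{H}
\begin{gathered}
V\in W^{2,\infty}(\Br)\text{ is radially symmetric and strictly increasing in }|x|,\\
V(0)=0,\qquad \nabla V\cdot x=0\ \text{ on }\partial\Br .
\end{gathered}
\end{equation}
The pressure $p(s)=\frac{m}{1-m}s^{m-1}$ is a decreasing bijection of $(0,\infty)$, and the flux
can be written as
\begin{equation}
\label{eq:flux}
\nabla\rho^m+\rho\nabla V=\rho\,\nabla\big(V-p(\rho)\big).
\end{equation}
Hence the flux vanishes for the profiles
\begin{equation*}
\rho_{V+h}=p^{-1}(V+h)=\big(\tfrac{1-m}{m}(V+h)\big)^{-\frac1{1-m}},
\qquad\text{defined on }\{V+h>0\}.
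\end{equation*}
We will use both signs of $h$. The two relevant masses are
\begin{equation*}
a_{V,R}=\int_\Br\rho_V\diff x,\qquad a_{0,R}=\int_\Br\rho_0\diff x .
\end{equation*}

\paragraph{Statement of the result.}
By the solution of \eqref{eq:P} we mean the semigroup solution $\rho(t)=S(t)\rho_0$ of
\cite{CGV}, which we construct anew in Section~\ref{sec:semigroup}. It belongs to $L^1(\Br)$ at
every finite time.

\begin{theorem}[Concentration in infinite time]
\label{thm:main}
Assume \eqref{eq:H}, and let $\rho_0\in L^1_+(\Br)$ satisfy $a_{0,R}>a_{V,R}$. Then
\begin{equation}
\label{eq:liminf}
\liminf_{t\to\infty}\int_{B_r}\rho(t,x)\diff x\ \ge\ (a_{0,R}-a_{V,R})+\int_{B_r}\rho_V\diff x,
\qquad\forall r\in(0,R].
\end{equation}
If in addition $\rho_0\ge\rho_V$, then, in the $1$-Wasserstein distance $d_1$,
\begin{equation}
\label{eq:d1}
\lim_{t\to\infty}d_1\big(\rho(t),\mu_{\infty,R}\big)=0,
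\qquad\text{where }\ \mu_{\infty,R}=(a_{0,R}-a_{V,R})\,\delta_0+\rho_V .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CGV}. There, both conclusions are stated under the further
assumptions that $\rho_V\in L^{1+\ee}$ and that $\rho_0$ is radial, bounded near $\partial\Br$
and above $\rho_V$. The bound $\int_{B_r}\rho_0\le\mu_{\infty,R}(B_r)$, which is required there
for \eqref{eq:d1}, is a consequence of $\rho_0\ge\rho_V$. The range of $r$ is printed in
\cite{CGV} as $[0,R]$; the value $r=0$ has to be excluded, since the left-hand side of
\eqref{eq:liminf} is then zero.
\end{remark}

\paragraph{The truncated free energy.}
The free energy $\int(V\rho-\frac1{1-m}\rho^m)$ has first variation $V-p(\rho)$. We test the
equation instead with the truncation
\begin{equation*}
w=\big(V-p(\rho)-h\big)_+,\qquad h>0 .
\end{equation*}
Since $p>0$, this function vanishes on the ball $\{V\le h\}$, however large $\rho$ is there.
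Thus the test does not see the Dirac delta that is forming. In the remaining annulus a radial
$w$ is a function of one variable which vanishes at one end, so the dissipation controls
$\|w\|_{L^\infty}$. Conservation of mass then closes the estimate. The resulting upper profile
does not depend on the mass. For this reason it suffices to compare a general solution, from
above, with the one that starts from a large constant.

The tools are classical. Bounding an entropy by its dissipation is the method of, for example,
\cite{CJMTU}. Bodineau, Lebowitz, Mouhot and Villani \cite{BLMV} use functionals of a similar
form, together with a Poincar\'e inequality, for problems with Dirichlet data. The truncation is
that of Stampacchia, with stationary profiles in place of constant levels, as in the adapted
entropies of Audusse and Perthame \cite{AP}. Comparison with radial solutions from below appears
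in \cite[Remark 1.2]{CGV} and \cite{Hopf}. What we add is the choice of the singular profiles
$\rho_{V-h}$ as truncation levels, and the comparison from above.

\paragraph{Structure of the paper.}
Sections~\ref{sec:regularised} and \ref{sec:semigroup} construct the solution. This material is
standard, and is included so that no result of \cite{CGV} is needed. The proof of concentration
is Section~\ref{sec:concentration}. Section~\ref{sec:final} discusses rates and the role of the
hypothesis $\rho_0\ge\rho_V$. The textbook facts that we use are stated in
Appendix~\ref{sec:appendix}.

\paragraph{Notation.}
We identify radial functions with their profiles in $r=|x|$. We write $H^1=H^1(\Br)$, denote its
duality with $(H^1)'$ by $\langle\cdot,\cdot\rangle$, and set
\begin{equation*}
X_T=\big\{u\in L^2(0,T;H^1):\ u_t\in L^2(0,T;(H^1)')\big\},
\qquad L=\|\Delta V\|_{L^\infty(\Br)} .
\end{equation*}

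\section{The uniformly parabolic equation in $\Br$}
\label{sec:regularised}

Let $\Phi'$ be Lipschitz on $\mathbb R$, with $0<c_1\le\Phi'\le c_2$. We consider
$u_t=\Delta\Phi(u)+\diver(u\nabla V)$ with no flux through $\partial\Br$.

\begin{definition}
A function $u\in X_T$ is a solution if, for a.e.\ $t\in(0,T)$,
\begin{equation}
\label{eq:PPhi}\tag{P$_{\Phi,R}$}
\langle u_t,\varphi\rangle+\int_\Br\big(\Phi'(u)\nabla u+u\nabla V\big)\cdot\nabla\varphi=0,
\qquad\forall\varphi\in H^1 .
\end{equation}
It is a subsolution (supersolution) if the left-hand side is $\le0$ (respectively $\ge0$) for
all $\varphi\ge0$.
\end{definition}

The next lemma and its proof are classical; see \cite{Artola}.

\begin{lemma}[$L^1$ comparison]
\label{lem:comparison}
If $u$ is a subsolution and $\overline u$ is a supersolution, then
\begin{equation*}
\int_\Br\big(u(t)-\overline u(t)\big)_+\le\int_\Br\big(u(0)-\overline u(0)\big)_+,
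\qquad\forall t\in[0,T].
\end{equation*}
\end{lemma}

\begin{proof}
Let $z=u-\overline u$. The two fluxes differ by $\Phi'(u)\nabla z+G$, where
\begin{equation*}
|G|\le g|z|,\qquad
g=\operatorname{Lip}(\Phi')\,|\nabla\overline u|+|\nabla V|\in L^2((0,T)\times\Br).
\end{equation*}
Let $j_\delta(s)=\int_0^s\min\{\sigma_+/\delta,1\}\diff\sigma$. We subtract the two
inequalities, take $\varphi=j_\delta'(z)$ and use the chain rule (Lemma~\ref{lem:chain}).
Dropping the term with $\Phi'(u)|\nabla z|^2\ge0$, we get
\begin{equation*}
\int_\Br j_\delta(z(t))-\int_\Br j_\delta(z(0))
\le\frac1\delta\iint_{\{0<z<\delta\}}|G|\,|\nabla z|
\le\iint_{\{0<z<\delta\}}g\,|\nabla z| .
\end{equation*}
As $\delta\to0$, the right-hand side tends to $0$ by dominated convergence, and
$j_\delta(s)\to s_+$ uniformly.
\end{proof}

\begin{lemma}[Existence and bounds]
\label{lem:existence}
If $0<\ee\le u_0\le\ee^{-1}$, there is a unique solution of \eqref{eq:PPhi} with $u(0)=u_0$.
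It satisfies $\ee e^{-Lt}\le u(t)\le\ee^{-1}e^{Lt}$.
\end{lemma}

\begin{proof}
Let $u_j$ be a Galerkin approximation in the span of the first $j$ Neumann eigenfunctions of
$-\Delta$. Testing with $u_j$ gives
\begin{equation*}
\frac{\diff}{\diff t}\|u_j\|_{L^2}^2+c_1\|\nabla u_j\|_{L^2}^2
\le c_1^{-1}\|\nabla V\|_{L^\infty}^2\|u_j\|_{L^2}^2 .
\end{equation*}
So the $u_j$ exist on $[0,T]$ and are bounded in $L^2(0,T;H^1)$. The Galerkin projections are
orthogonal in $H^1$ as well as in $L^2$, so the equation bounds $u_j$ in $X_T$. By compactness,
a subsequence converges to some $u$, weakly in $X_T$ and almost everywhere. Then $u(0)=u_0$ and
$\Phi'(u_j)\nabla u_j\rightharpoonup\Phi'(u)\nabla u$ in $L^2$, so $u$ is a solution.

By \eqref{eq:H}, $\int_\Br\nabla V\cdot\nabla\varphi=-\int_\Br\varphi\,\Delta V$. Hence
$\ee e^{-Lt}$ is a subsolution and $\ee^{-1}e^{Lt}$ is a supersolution.
Lemma~\ref{lem:comparison} gives the bounds and the uniqueness.
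\end{proof}

\section{The semigroup for Aggregation--Fast Diffusion}
\label{sec:semigroup}

We call $\rho_0$ \emph{regular} if $\ee\le\rho_0\le\ee^{-1}$ for some $\ee>0$. Given $T>0$, take
any $\Phi$ as in Section~\ref{sec:regularised} such that $\Phi'(s)=ms^{m-1}$ on
$[\ee e^{-LT},\ee^{-1}e^{LT}]$. The solution given by Lemma~\ref{lem:existence} stays in this
interval. By uniqueness, it does not depend on the choice of $\ee$, $T$ or $\Phi$. We denote it
by $\rho(t)=S(t)\rho_0$. For a.e.\ $t>0$ it satisfies
\begin{equation}
\label{eq:weak}
\langle\rho_t,\varphi\rangle=-\int_\Br(\nabla\rho^m+\rho\nabla V)\cdot\nabla\varphi,
\qquad\forall\varphi\in H^1 .
\end{equation}
If $\rho_0$ is radial then so is $\rho(t)$, again by uniqueness.

\begin{proposition}[Solutions with $L^1$ data]
\label{prop:semigroup}
Each $S(t)$ has a unique continuous extension $L^1_+(\Br)\to L^1_+(\Br)$. It conserves mass, and
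\begin{equation}
\label{eq:contraction}
\int_\Br\big(S(t)\rho_0-S(t)\overline\rho_0\big)_+\le\int_\Br(\rho_0-\overline\rho_0)_+ .
\end{equation}
Furthermore, if $\rho_0\ge\rho_V$ then $S(t)\rho_0\ge\rho_V$.
\end{proposition}

\begin{proof}
For regular data, conservation of mass is \eqref{eq:weak} with $\varphi=1$, and
\eqref{eq:contraction} is Lemma~\ref{lem:comparison} with one $\Phi$ that serves both data. So
$S(t)$ is an $L^1$ contraction on a dense subset of $L^1_+(\Br)$. It therefore extends, and both
properties pass to the limit. For $h>0$, the profile $\rho_{V+h}$ is regular and Lipschitz, and
it is stationary by \eqref{eq:flux}. If $\rho_0\ge\rho_V\ge\rho_{V+h}$, then
$S(t)\rho_0\ge\rho_{V+h}$ by \eqref{eq:contraction}. Now let $h\searrow0$.
\end{proof}

\begin{remark}[This is the solution of \cite{CGV}]
In \cite[Section 3]{CGV}, the solution with a regular datum in $H^1$ is defined as the limit of
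the solutions $u_k$ of \eqref{eq:PPhi} with $\Phi=\Phi_k$, where $\Phi_k'$ is $ms^{m-1}$ made
constant below $k^{-1}$ and above $k$, and smoothed at these two points. By the above, $u_k=\rho$
on $[0,T]$ for large $k$. Such data are dense in $L^1_+(\Br)$, and the definition is extended
there by $L^1$ continuity. Hence the two semigroups coincide.
\end{remark}

\section{Concentration of the mass}
\label{sec:concentration}

For $0<h<V(R)$, define $r_h\in(0,R)$ by $V(r_h)=h$, and let
\begin{equation*}
\kappa_h=\int_{r_h}^R\frac{\diff r}{|\partial B_r|\,\rho_V(r)}<\infty .
\end{equation*}

\begin{proposition}[Decay of the mass above $\rho_{V-2h}$]
\label{prop:decay}
Let $\rho_0$ be regular and radial, with mass $a$, and let $0<2h<V(R)$. Then
$\rho(t)=S(t)\rho_0$ satisfies
\begin{equation}
\label{eq:decay}
\int_{\{V>2h\}}\big(\rho(t)-\rho_{V-2h}\big)_+\le\frac{\kappa_h\,a^2}{h\,t},
\qquad\forall t>0 .
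\end{equation}
\end{proposition}

\begin{proof}
Let $f(x,s)=(V(x)-p(s)-h)_+$ for $s>0$, and $f(x,s)=0$ for $s\le0$. This function is
non-decreasing in $s$. It is globally Lipschitz, because it vanishes for $s\le\rho_V(R)$ and $p$
is Lipschitz on $[\rho_V(R),\infty)$. Define
\begin{equation*}
w(t,x)=f\big(x,\rho(t,x)\big),\qquad
E(t)=\int_\Br\int_0^{\rho(t,x)}f(x,s)\diff s\diff x .
\end{equation*}

\noindent\textbf{Step 1. Size of $E$.}
We have $f(x,s)\ge h$ if $V(x)>2h$ and $s\ge\rho_{V-2h}(x)$. We also have $f(x,s)\le w(t,x)$ if
$s\le\rho(t,x)$. Since mass is conserved,
\begin{equation}
\label{eq:size}
h\int_{\{V>2h\}}\big(\rho(t)-\rho_{V-2h}\big)_+\ \le\ E(t)\ \le\ a\,\|w(t)\|_{L^\infty}.
\end{equation}

\noindent\textbf{Step 2. Dissipation.}
On $\{w>0\}$ we have $\nabla w=\nabla(V-p(\rho))$, and also $p(\rho)<V$, that is,
$\rho>\rho_V$. Elsewhere $\nabla w=0$ a.e. By Lemma~\ref{lem:chain}, $E$ is locally absolutely
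continuous with $E'=\langle\rho_t,w\rangle$. So \eqref{eq:weak} and \eqref{eq:flux} give, for
a.e.\ $t$,
\begin{equation}
\label{eq:dissipation}
-E'(t)=\int_\Br\rho\,\nabla\big(V-p(\rho)\big)\cdot\nabla w
=\int_\Br\rho\,|\nabla w|^2\ \ge\ \int_\Br\rho_V|\nabla w|^2 .
\end{equation}

\noindent\textbf{Step 3. The differential inequality.}
For a.e.\ $t$, the function $w(t)$ is radial and in $H^1$, so its profile is locally absolutely
continuous on $(0,R]$. It vanishes for $r\le r_h$, since $p>0$. By the Cauchy--Schwarz
inequality,
\begin{equation}
\label{eq:sup}
\|w(t)\|_{L^\infty}^2\le\Big(\int_{r_h}^R|\partial_rw|\diff r\Big)^2
\le\kappa_h\int_\Br\rho_V|\nabla w|^2 .
\end{equation}
Together, \eqref{eq:size}--\eqref{eq:sup} give
\begin{equation*}
E^2\le-\kappa_h\,a^2\,E' .
\end{equation*}
In particular $E$ is non-increasing. If $E(t)>0$, then $(1/E)'\ge(\kappa_ha^2)^{-1}$ a.e.\ on
$(0,t)$. Hence $E(t)\le\kappa_ha^2/t$ in every case, and \eqref{eq:decay} follows from
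\eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\in(0,R]$, and take $0<2h<V(r)$ and $K>0$. Let $\overline\rho(t)=S(t)K$ be the solution
with constant datum $K$. On $\Br\setminus B_r$ we write
\begin{equation*}
\rho-\rho_V=(\rho-\overline\rho)+(\overline\rho-\rho_{V-2h})+(\rho_{V-2h}-\rho_V).
\end{equation*}
Applying \eqref{eq:contraction} to the first term and \eqref{eq:decay} to the second, we obtain
\begin{equation}
\label{eq:three terms}
\int_{\Br\setminus B_r}\big(\rho(t)-\rho_V\big)_+
\le\int_\Br(\rho_0-K)_+ +\frac{\kappa_hK^2|\Br|^2}{h\,t}
+\int_{\Br\setminus B_r}(\rho_{V-2h}-\rho_V).
\end{equation}
Let first $t\to\infty$, and then $K\to\infty$ and $h\to0$. On $\Br\setminus B_r$ we have
$V\ge V(r)>0$, so $\rho_{V-2h}\to\rho_V$ uniformly there. We conclude that
\begin{equation}
\label{eq:outside}
\lim_{t\to\infty}\int_{\Br\setminus B_r}\big(\rho(t)-\rho_V\big)_+=0 .
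\end{equation}
This proves \eqref{eq:liminf}, because conservation of mass gives
\begin{equation*}
\int_{B_r}\rho(t)=(a_{0,R}-a_{V,R})+\int_{B_r}\rho_V
-\int_{\Br\setminus B_r}\big(\rho(t)-\rho_V\big).
\end{equation*}

Suppose now that $\rho_0\ge\rho_V$. By Proposition~\ref{prop:semigroup}, $\rho(t)-\rho_V$ is
non-negative and has mass $a_{0,R}-a_{V,R}$. We transport it to the origin and leave $\rho_V$ in
place. This yields
\begin{equation*}
d_1\big(\rho(t),\mu_{\infty,R}\big)\le\int_\Br|x|\big(\rho(t)-\rho_V\big)
\le r\,(a_{0,R}-a_{V,R})+R\int_{\Br\setminus B_r}\big(\rho(t)-\rho_V\big).
\end{equation*}
By \eqref{eq:outside}, letting $t\to\infty$ and then $r\to0$ proves \eqref{eq:d1}.
\end{proof}

\section{Final comments}
\label{sec:final}

\begin{enumerate}
\item The proof is quantitative, since \eqref{eq:three terms} holds for every $t>0$. Moreover,
by \eqref{eq:contraction}, estimate \eqref{eq:decay} extends to all radial data in $L^1_+(\Br)$.
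For these, the convergence in \eqref{eq:outside} is uniform among data of a given mass.

\item The splitting of the mass for non-radial data is listed as open in
\cite[Section 8]{CGV}. Theorem~\ref{thm:main} determines it when $\rho_0\ge\rho_V$.

\item The hypothesis $\rho_0\ge\rho_V$ cannot simply be dropped from \eqref{eq:d1}. Let
$V=|x|^2/2$ near $0$ and $\gamma=n(1-m)-2>0$, so that $a_{V,R}<\infty$. Take
$\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$. For small $\ell>0$, the
function $\varphi=\psi(e^tx/\ell)$ solves $\varphi_t=\nabla V\cdot\nabla\varphi$. For regular
data, \eqref{eq:weak} and H\"older's inequality give
\begin{equation*}
\frac{\diff}{\diff t}\int_\Br\rho\,\varphi=\int_\Br\rho^m\Delta\varphi
\ge-C\,a_{0,R}^m\,(\ell e^{-t})^\gamma,\qquad C=C(n,m,\psi).
\end{equation*}
Integrating in time and using density, we get for all $\rho_0\in L^1_+(\Br)$ and $t>0$
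\begin{equation*}
\int_{B_{\ell e^{-t}}}\rho(t)\ge\int_{B_{\ell/2}}\rho_0-C\gamma^{-1}a_{0,R}^m\,\ell^\gamma .
\end{equation*}
Fix the mass $a_{0,R}>a_{V,R}$. If $\ell$ is small and $\rho_0$ is supported in $B_{\ell/2}$,
the right-hand side exceeds $a_{0,R}-a_{V,R}$. Then more mass concentrates than
$\mu_{\infty,R}$ has at the origin.

\item The results of \cite{CGV} in $\mathbb R^n$, and those on minimisers of the free energy,
are separate from the theorem proved here, and we have not revisited them.
\end{enumerate}

\appendix

\section{Some classical facts on the space $X_T$}
\label{sec:appendix}

The space $C^1([0,T];H^1)$ is dense in $X_T$, and $X_T$ embeds continuously in
$C([0,T];L^2(\Br))$; see \cite[Chapter 1]{LM}. The embedding of $X_T$ in $L^2((0,T)\times\Br)$
is compact, by the Aubin--Lions lemma \cite[Chapter 1, Theorem 5.1]{Lions}. If $u\in H^1$, then
$u_+\in H^1$ with $\nabla u_+=\chi_{\{u>0\}}\nabla u$, and $\nabla u=0$ a.e.\ on each level set
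of $u$; see \cite[Section 7.4]{GT}. We also use the following standard consequence.

\begin{lemma}[Chain rule]
\label{lem:chain}
Let $f:\Br\times\mathbb R\to\mathbb R$ be Lipschitz, $F(x,s)=\int_0^sf(x,\sigma)\diff\sigma$,
and $u\in X_T$. Then $f(\cdot,u)\in L^2(0,T;H^1)$ and, for all $t\in[0,T]$,
\begin{equation*}
\int_\Br F(x,u(t))\diff x-\int_\Br F(x,u(0))\diff x
=\int_0^t\big\langle u_t,f(\cdot,u)\big\rangle\diff\tau .
\end{equation*}
\end{lemma}

\begin{proof}
Take $u_j\in C^1([0,T];H^1)$ with $u_j\to u$ in $X_T$. The identity holds for $u_j$ by
differentiation under the integral. The left-hand sides converge, since $u_j\to u$ in
$C([0,T];L^2(\Br))$ and $f$ has at most linear growth. The functions $f(\cdot,u_j)$ are bounded
in $L^2(0,T;H^1)$ and converge to $f(\cdot,u)$ in $L^2$, hence also weakly in $L^2(0,T;H^1)$.
Since $(u_j)_t\to u_t$ strongly in the dual space, the right-hand sides converge too.
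\end{proof}

\end{document}
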